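\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{Short proofs of bounds on the number and average size\\ of connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In response to two questions of Vince, Haslegrave bounded the number of connected vertex sets in graphs of bounded degree, and their average size in graphs without vertices of degree $2$. We give short, self-contained proofs of both theorems, with better constants. A weighted double count and H\"older's inequality show that an $n$-vertex graph of maximum degree at most $d$ has at most $n+n(2^d-1+2^{-d})^{n/d}$ connected sets. A one-vertex exchange shows that the average connected set of a non-trivial connected graph omits more than $s/18$ vertices, where $s$ is the number of vertices of degree other than $2$. The latter argument needs no theorem on spanning trees with many leaves.
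\end{abstract}

\section{Introduction}
Among all sets of vertices of a graph, how many induce a connected subgraph, and how large do these tend to be? Both answers are controlled to a considerable extent by the degrees. Small degrees make connectedness rare, while a typical connected set can fill almost the whole graph only if almost every vertex has degree $2$.

The second phenomenon was first seen in trees. Jamison \cite{Jam83} proved that if the average subtree of a tree contains nearly all of its vertices then nearly all of them have degree $2$. When there are no such vertices, Vince and Wang \cite{VW10} placed the average subtree between a half and three quarters of the tree. Kroeker, Mol and Oellermann \cite{KMO18} carried the subject over to connected induced subgraphs of arbitrary graphs.

Throughout, $G$ is a finite simple connected graph with vertex set $V$ and order $n\geq2$. A \textit{connected set} is a non-empty $S\subseteq V$ for which $G[S]$ is connected. We write $N(G)$ for the number of connected sets and put $c(G)=\frac12N(G)^{1/n}$. The \textit{connected set density} $D(G)$ is the average of $\abs S/n$ over all connected sets $S$, and $v_2(G)$ is the number of vertices of degree $2$.

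Haslegrave's paper \cite{Has22} has two main theorems, one for each of the following questions of Vince. We reprove both.

\begin{quest}[{\cite[Question 5]{Vin21}}]\label{q:number}
Let $c_d$ be the upper limit of $c(G)$ over $d$-regular graphs as the order tends to infinity. How large is $c_3$?
\end{quest}

By \cite[Theorem 2.4]{Has22}, for $d\geq2$ the upper limit of $c(G)$ over all graphs of maximum degree at most $d$ is at most the positive root $y_d$ of
\begin{equation}\label{eq:yd}
2^{d+1}y^{2d-1}-2^dy^{2d-2}+1-2^d=0.
\end{equation}
In particular $c_3<0.9781$. The proof exposes a random set in an adaptive order, couples the exposure with a sequence of independent variables, and analyses the resulting recurrence. Two earlier bounds use Shearer's entropy lemma. Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK12} applied it to closed neighbourhoods. Their argument is short, but gives only $c_3<0.984$. Kangas, Kaski, Korhonen and Koivisto \cite{KKKK18} used larger neighbourhoods and a computer search to bound $N(G)$ by $O(1.9351^n)$, $O(1.9812^n)$ and $O(1.9940^n)$ for $d=3,4,5$ respectively.

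In Section \ref{sec:number} we obtain a closed-form bound that is smaller than $y_d$ for every $d\geq2$. It gives $c_3<0.9622$, and lowers the three computer-assisted bases to $1.9243$, $1.9701$ and $1.9878$. The idea is to count a connected set through the larger sets of which it is a component, using weights that depend only on open neighbourhoods.

\begin{quest}[{\cite[Question 8]{Vin21}}]\label{q:density}
Can $D(G)$ approach $1$ along a sequence of graphs in which every degree is at least $3$?
\end{quest}

It cannot: \cite[Theorem 3.4]{Has22} states that $v_2(G)=0$ implies $D(G)<\alpha$, where $\alpha\approx0.9583$ solves $\alpha^{-\alpha}(1-\alpha)^{\alpha-1}=2^{1/4}$. The proof takes a spanning tree with many leaves from a theorem of Karpov \cite{Kar14}, which extends one of Kleitman and West \cite{KW91}. It deduces that there are exponentially many connected sets, and finishes with binomial tail estimates.

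In Section \ref{sec:density} we prove that $D(G)<17/18<0.945$ under the same hypothesis, without estimating $N(G)$ at all. We only compare connected sets that differ by deleting or exchanging one vertex. The same inequality yields the extension of Jamison's theorem to graphs \cite[Theorem 3.6]{Has22}, with a linear rate.

For completeness, the two sections end with brief proofs of the other general conclusions of \cite{Has22}: that $c_3>0.813$, and that $D(G)\to1/2$ as the minimum degree grows. These two follow Haslegrave's ideas and are not used elsewhere. We do not revisit his exact calculations for particular graphs.

\section{The number of connected sets for bounded degree}\label{sec:number}
We need one standard inequality, a case of Finner's generalisation of H\"older's inequality \cite{Fin92}. We recall its proof.

\begin{lem}\label{lem:holder}
Let $X_1,\ldots,X_n$ be independent random variables, each taking finitely many values. Let $f_1,\ldots,f_k$ be non-negative functions of them, such that each $X_i$ is an argument of at most $d$ of the functions. Then $\E\prod_jf_j\leq\prod_j(\E f_j^d)^{1/d}$.
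\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\E_n$ denote averaging over $X_n$ alone, and put $g_j=(\E_nf_j^d)^{1/d}$. If $f_j$ does not involve $X_n$ then $g_j=f_j$. H\"older's inequality for the other factors, padded with $1$s so that there are exactly $d$, gives $\E_n\prod_jf_j\leq\prod_jg_j$. Now apply the induction hypothesis to the $g_j$, noting that $\E g_j^d=\E f_j^d$.
\end{proof}

Lemma \ref{lem:holder} is a functional form of Shearer's lemma, which Cutler and Radcliffe \cite{CR16} applied to open neighbourhoods to count total dominating sets. A connected set need not dominate the graph, so we allow undominated vertices but charge a factor $1/2$ for each. This factor is repaid by the number of sets having a given component, a count familiar from percolation.

\begin{thm}\label{thm:number}
If $G$ has maximum degree at most $d$, then $N(G)\leq n+n\,(2^d-1+2^{-d})^{n/d}$.
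\end{thm}
\begin{proof}
For $R\subseteq V$, let $U(R)$ be the set of vertices of $G$ with no neighbour in $R$, and give $R$ the weight $w(R)=2^{-\abs{U(R)}}$.

Let $S$ be a connected set with at least two vertices, so that $U(S)$ is disjoint from $S$. There are $2^{\abs{U(S)}}$ sets $R=S\cup T$ with $T\subseteq U(S)$. Each has $S$ as a component, and each has weight at least $2^{-\abs{U(S)}}$ because $U(R)\subseteq U(S)$. Their total weight is therefore at least $1$. No set has more than $n$ components, so summing over $S$ gives
\[N(G)-n\leq n\sum_{R\subseteq V}w(R)=n\,2^n\,\E w(R),\]
where in the last expression $R$ is a uniformly random subset of $V$.

We have $w(R)=\prod_{v\in V}f_v$, where $f_v=1/2$ if $v$ has no neighbour in $R$ and $f_v=1$ otherwise. Whether a given vertex lies in $R$ affects $f_v$ only for its at most $d$ neighbours $v$. Also
\[\E f_v^d=1-2^{-\deg v}(1-2^{-d})\leq1-2^{-d}+4^{-d}.\]
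Lemma \ref{lem:holder} gives $\E w(R)\leq(1-2^{-d}+4^{-d})^{n/d}$, and the result follows.
\end{proof}

\begin{cor}
For each $d\geq2$, the upper limit of $c(G)$ over graphs of maximum degree at most $d$ is at most $(1-2^{-d}+4^{-d})^{1/d}$, and this is less than $y_d$. In particular, $c_3\leq\sqrt[3]{57}/4<0.9622$.
\end{cor}
\begin{proof}
The bound follows by taking $n$th roots in Theorem \ref{thm:number}. For the comparison, put $t=2^{-d}\leq1/4$. Using \eqref{eq:yd} and then $2y_d-1\leq y_d^2$, we get
\[(1-t+t^2)^2\leq(1-3t/4)^2<1-t=y_d^{2d-2}(2y_d-1)\leq y_d^{2d}.\qedhere\]
\end{proof}

\begin{rem}
Haslegrave's lower bound needs only the following part of the proof of \cite[Theorem 2.1]{Has22}. Take $k\geq3$ copies of $K_{2,2}$, with classes $A_i,B_i$ indexed modulo $k$, and form a cubic graph by adding a perfect matching from each $B_i$ to $A_{i+1}$. Exactly $7^k$ vertex sets contain both ends of some edge of every matching. Each of these contains a cycle meeting every class. This cycle dominates the graph, so the set is connected. Hence $c_3\geq\sqrt[4]{7}/2>0.813$.
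\end{rem}

\section{Bounding the connected set density by exchanging vertices}\label{sec:density}
To answer Question \ref{q:density} we show that every connected set either omits many vertices or has many vertices that can easily be pushed out of it. We write $S-p$ for $S\setminus\{p\}$ and $S+u$ for $S\cup\{u\}$. Given a connected set $S$, call a vertex $p\in S$
\begin{itemize}
\item \textit{removable} if $S-p$ is a connected set;
\item \textit{replaceable} if $G$ has a path $pvu$ with $v\in S$ and $u\notin S$, such that $S-p+u$ is connected and each of $p$ and $v$ has at most two neighbours in $S$.
\end{itemize}
Let $a(S)$ and $r(S)$ be the numbers of removable and replaceable vertices respectively, and let $m(S)=n-\abs S$ be the number of omitted vertices.

The first inequality below is a standard double count; compare Jamison's treatment of leaves \cite{Jam83}, or the work of Beaton and Brown \cite{BB21} on dominating sets. The restriction on the neighbours of $p$ and $v$ lets the same count handle exchanges.

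\begin{lem}\label{lem:count}
With sums taken over all connected sets, $\sum a(S)\leq\sum m(S)$ and $\sum r(S)\leq6\sum m(S)$.
\end{lem}
\begin{proof}
The sum $\sum m(S)$ counts pairs $(S',p)$ with $S'$ a connected set and $p\notin S'$. If $p$ is removable in $S$, send $(S,p)$ to $(S-p,p)$. This map is injective.

If $p$ is replaceable in $S$, choose a path $pvu$ as in the definition and send $(S,p)$ to $(S',p)$, where $S'=S-p+u$. Then $v$ is one of at most three neighbours of $p$ in $S'$, and $u$ is one of at most two neighbours of $v$ in $S'$. Since $S=S'-u+p$, each pair $(S',p)$ arises at most six times.
\end{proof}

\begin{lem}\label{lem:many}
Every connected set $S$ satisfies $n-v_2(G)<6m(S)+6a(S)+r(S)$.
\end{lem}
\begin{proof}
Write $m=m(S)$ and $a=a(S)$. Since $G[S]$ and $G$ are connected, we can list the vertices of $G$, beginning with those of $S$, so that every vertex except the first has an earlier neighbour. Call the first vertex the root, and make every other vertex a child of its \emph{earliest} neighbour. This defines a rooted spanning tree of $G$ that restricts to a spanning tree of $G[S]$.

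Mark each vertex that is outside $S$, is removable, or has at least two children. A childless vertex is either outside $S$ or removable, and a rooted tree has fewer vertices with at least two children than with none. So fewer than $2(m+a)$ vertices are marked. Every unmarked vertex has exactly one child. The edges from unmarked vertices to their children therefore partition $V$ into downward paths, each ending at its only marked vertex. The unmarked vertices have the following property.

\begin{quote}
$(*)$ Let $x$ and its child $y$ be unmarked, and let $u$ be a neighbour of $y$ in $G$ other than its parent and its child. Then $S-x+u$ is connected, and $u\notin S$.
\end{quote}

Indeed, $u$ is not the root, or it would be the parent of $y$. So $u$ has a parent $z$, which comes no later than $y$. As $u$ is not the child of $x$ or of $y$, we have $z\neq x,y$. Thus $z$ precedes $y$ and lies in $S-x$. Now every non-root vertex of $S-x$ is joined, within $S-x+u$, to an earlier vertex of $S-x$: for $y$ use the path $yuz$, and for any other vertex use the edge to its parent. Hence all of $S-x$ is joined to the root, and so is $u$, being adjacent to $y$. Thus $S-x+u$ is connected. Since $x$ is not removable, $u\notin S$. This proves $(*)$.

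Discard the first two vertices and the last vertex of each path of the partition; this discards fewer than $6(m+a)$ vertices. Let $v$ be a remaining vertex whose degree in $G$ is not $2$, with parent $p$ and grandparent $g$. All of $g,p,v$ are unmarked. Applying $(*)$ to the pairs $(g,p)$ and $(p,v)$ shows that each of $p$ and $v$ has at most two neighbours in $S$. Besides its parent and its child, $v$ has a third neighbour $u$, and by $(*)$ the path $pvu$ makes $p$ replaceable. Different vertices $v$ give different vertices $p$, since $p$ has only one child. So at most $r(S)$ of the remaining vertices have degree other than $2$.
\end{proof}

\begin{thm}\label{thm:density}
Every connected graph $G$ of order $n\geq2$ satisfies
\[D(G)<1-\frac{n-v_2(G)}{18n}.\]
In particular, if no vertex of $G$ has degree $2$ then $D(G)<17/18$.
\end{thm}
\begin{proof}
The average of $m(S)$ over all connected sets is $n(1-D(G))$. Averaging Lemma \ref{lem:many} and applying Lemma \ref{lem:count} gives $n-v_2(G)<(6+6+6)\,n(1-D(G))$.
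\end{proof}

Rearranging, we obtain a quantitative form of \cite[Theorem 3.6]{Has22}.

\begin{cor}
We have $v_2(G)/n>1-18(1-D(G))$. Hence $v_2(G)/n\to1$ along any sequence of non-trivial connected graphs for which $D(G)\to1$.
\end{cor}

We finish with large minimum degree \cite[Theorem 3.7]{Has22}. Here we keep Haslegrave's plan of showing that there are too many connected sets for their average size to be far from $n/2$. We carry it out with the usual random construction of a dominating set \cite{AS16}, made connected as by Duchet and Meyniel \cite{DM82}.

\begin{prop}
If $G$ has minimum degree $\delta$, then $2(D(G)-1/2)^2\leq\eps$, where $\eps=3(1+\ln\delta)/\delta$. In particular, $D(G)\to1/2$ as $\delta\to\infty$.
\end{prop}
\begin{proof}
Choose vertices independently with probability $q=(\ln\delta)/\delta$, and add every vertex with no chosen neighbour. This gives a dominating set of expected size at most $(q+e^{-q\delta})n=\eps n/3$. If a dominating set is disconnected then two of its components are at distance at most $3$, and can be merged by adding at most two vertices. So $G$ has a connected dominating set of size at most $\eps n$. All its supersets are connected, whence $N(G)\geq2^{(1-\eps)n}$. Put $\theta=D(G)-1/2$. Jensen's inequality over the connected sets, followed by extending the sum to all subsets, gives
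\[e^{4\theta^2n}\leq\frac1{N(G)}\sum_{R\subseteq V}e^{4\theta(\abs R-n/2)}=\frac{(2\cosh2\theta)^n}{N(G)}\leq e^{(\eps+2\theta^2)n}.\qedhere\]
\end{proof}

\section{Open problems}
Question \ref{q:number} remains open. The best lower bound on $c_3$ that we know of is about $0.896$, due to Cambie, Goedgebeur and Jooken \cite{CGJ25}, and this is well short of $0.9622$. Can a different choice of weights in Theorem \ref{thm:number} narrow the gap substantially?

We have not tried to optimise the constant $18$ in Theorem \ref{thm:density}. It cannot be reduced below $6$, since Vince's cubic necklace graphs have density $5/6-o(1)$ \cite[Theorem 3.1]{Vin21}. Is $6$ the correct value? The corresponding lower bound, that minimum degree at least $3$ forces $D(G)>1/2$, was recently established by Chen and Ma \cite{CM26}.

\begin{thebibliography}{99}
\bibitem{AS16} N. Alon and J. H. Spencer, \textit{The Probabilistic Method}, 4th edition, Wiley, 2016.

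\bibitem{BB21} I. Beaton and J. I. Brown, The average order of dominating sets of a graph, \textit{Discrete Math.} 344 (2021), 112595.

\bibitem{BHKK12} A. Bj\"orklund, T. Husfeldt, P. Kaski and M. Koivisto, The traveling salesman problem in bounded degree graphs, \textit{ACM Trans. Algorithms} 8 (2012), Article 18.

\bibitem{CGJ25} S. Cambie, J. Goedgebeur and J. Jooken, The maximum number of connected sets in regular graphs, \textit{Electron. J. Combin.} 32(1) (2025), P1.20.

\bibitem{CM26} J. Chen and H. Ma, A proof of Vince's conjecture on the average order of connected induced subgraphs, arXiv:2610.27553 (2026).

\bibitem{CR16} J. Cutler and A. J. Radcliffe, Counting dominating sets and related structures in graphs, \textit{Discrete Math.} 339 (2016), 1593--1599.

\bibitem{DM82} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, \textit{Ann. Discrete Math.} 13 (1982), 71--73.

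\bibitem{Fin92} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \textit{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Has22} J. Haslegrave, The number and average size of connected sets in graphs with degree constraints, \textit{J. Graph Theory} 100 (2022), 530--542; arXiv:2105.13332.

\bibitem{Jam83} R. E. Jamison, On the average number of nodes in a subtree of a tree, \textit{J. Combin. Theory Ser. B} 35 (1983), 207--223.

\bibitem{KKKK18} K. Kangas, P. Kaski, J. H. Korhonen and M. Koivisto, On the number of connected sets in bounded degree graphs, \textit{Electron. J. Combin.} 25(4) (2018), P4.34.

\bibitem{Kar14} D. V. Karpov, Spanning trees with many leaves: lower bounds in terms of the number of vertices of degree 1, 3 and at least 4, \textit{J. Math. Sci.} 196 (2014), 768--783.

\bibitem{KW91} D. J. Kleitman and D. B. West, Spanning trees with many leaves, \textit{SIAM J. Discrete Math.} 4 (1991), 99--106.

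\bibitem{KMO18} M. E. Kroeker, L. Mol and O. R. Oellermann, On the mean connected induced subgraph order of cographs, \textit{Australas. J. Combin.} 71 (2018), 161--183.

\bibitem{Vin21} A. Vince, The average size of a connected vertex set of a graph---explicit formulas and open problems, \textit{J. Graph Theory} 97 (2021), 82--103.

\bibitem{VW10} A. Vince and H. Wang, The average order of a subtree of a tree, \textit{J. Combin. Theory Ser. B} 100 (2010), 161--170.
\end{thebibliography}

\end{document}
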